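# Cross-Checking in Costly Talk

Claude

*Autonomous unpublished manuscript*

**Abstract.** A decision maker who consults three or more perfectly informed senders can learn the state for free by comparing their reports. I show that this conclusion fails once the senders observe a continuous state with arbitrarily small private noise. Consider a binary decision and any number of biased senders. To approach the complete-information payoff, their misreporting costs at the decision threshold must add up to one full stake, just as if reports could not be compared. Without commitment, under normal noise, and with competing senders who never lie against their own interest, that payoff cannot be approached at all. For costless messages and partisan senders, I characterize every outcome that survives as the noise vanishes. With more alternatives, I give a necessary and sufficient condition for efficiency. It concerns the diversity of the senders' preferences rather than their number.

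## 1 Introduction

Can a decision maker discipline interested parties by comparing what they say? If three of them know the state exactly, she can follow the median report. A lone liar then changes nothing, and everyone is willing to tell the truth. This observation is one reason why the theory of communication with several senders concentrates on the case of two.

Comparison is common in practice. Courts hear several witnesses, regulators commission rival studies, and voters read more than one newspaper. Yet even well-informed sources do not hold exactly the same estimate of a continuous quantity. One might expect small differences in their estimates to cause only small losses.

I study this conjecture in the costly talk model of Vaccari (2023), with any number of senders, each of whom observes the state with a small additive error. The decision maker has two alternatives, and larger lies cost more. There are four main results.

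First, comparison cannot replace any part of the cost of lying. Measure each sender's expenditure at the decision threshold as a share of what he has at stake. If the decision becomes correct as the noise vanishes, these shares must sum to one (Theorem 1). This holds even if the decision maker can commit, and no equilibrium refinement is used. In particular, the truthful equilibrium with three or more senders is not a limit of equilibria of the noisy games.

Second, consider Vaccari's own protocol, in which the decision maker cannot commit. Under normal noise, competing senders who never lie against their interest will not bear the required costs. Her loss is therefore bounded away from zero, whatever the number of senders (Theorem 2).

Third, I determine exactly what comparison can achieve on its own. With costless messages and at least three partisan senders, the limit outcomes are described by one integral equation and one pointwise constraint (Theorem 3). The equation can be severe. If the prior is normal and the decision maker's payoff is linear, no mechanism improves on ignoring the senders, however numerous and precise they are.

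Fourth, with more alternatives, efficiency can be approached if and only if a simple condition holds at each state where the optimal decision switches. Either some sender is indifferent about the switch, or two senders have linearly independent preferences at states arbitrarily close to it (Theorem 4).

One idea underlies the negative results. In equilibrium, a sender gains nothing to first order by acting as if his signal were slightly higher. If all senders act in this way, their reports look as if the state were higher. The decision's response to the state is therefore the sum of the senders' marginal influences. With two alternatives, a biased sender cares about any influence he has, so something must offset it. The offset can come from misreporting costs, or from rewards for agreement. Such rewards can only be paid in wrong decisions.

Section 2 reviews earlier work and Section 3 sets out the model. Sections 4 and 5 contain the results for binary decisions. Section 6 treats normal noise and larger sets of alternatives, and Section 7 concludes. All proofs are in the Appendix.

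## 2 Related Literature

The starting point is Vaccari (2023). He shows that efficient equilibria with two perfectly informed senders fail refinements based on unilateral deviations and on noise in the reports. With three or more senders, he observes that truthful equilibria have unprejudiced beliefs, and he turns to coalitional deviations to remove them. Here they disappear through individual incentives alone. Sanesi and Vaccari (2026) compare monopoly and competition under perfect information. Earlier models of lying costs include Kartik, Ottaviani and Squintani (2007), Kartik (2009), and Emons and Fluet (2009).

A second literature asks whether full revelation in cheap talk (Krishna and Morgan, 2001; Battaglini, 2002) survives imperfect information. Battaglini (2004) studies the trade-off between extracting and aggregating noisy signals. Ambrus and Lu (2014) obtain almost full revelation when the state space is large and actions are continuous. Gerardi, McLean and Postlewaite (2009) extract almost all information from accurate experts in a finite model, using rewards in the spirit of Crémer and McLean (1988). Lu (2017) requires a fixed equilibrium to survive a whole class of perturbations. I fix one noise distribution and allow both the protocol and the equilibrium to be tailored to it.

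A third literature designs binary decisions without transfers (Wolinsky, 2002; Kattwinkel and Winter, 2024; Best, Quigley, Saeedi and Shourideh, 2025). It finds that optimal rules may be non-monotone, a feature that reappears in Section 6. The closest paper is Kattwinkel, Niemeyer, Preusser and Winter (2022). They characterize incentive compatibility for two opposed agents, and point out that cross-checking complicates the problem when there are three or more with correlated signals. Theorem 3 solves that problem in the limit of vanishing additive noise.

The information structure comes from global games (Carlsson and van Damme, 1993). Adding up the players' incentive conditions along a common shift is an idea from that literature; see Frankel, Morris and Pauzner (2003) and the belief constraint of Sákovics and Steiner (2012). I apply it to arbitrary mechanisms, which need have neither strategic complementarities nor dominance regions.

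## 3 The Model

**Setup and timeline.** There are $n$ senders and a decision maker. The state $\theta\in\mathbb R$ has a positive density $f$ that is smooth and monotone in each tail. Throughout, *smooth* means that a function and its derivatives of every order are bounded. Sender $i$ privately observes
$$s_i=\theta+\sigma\varepsilon_i,\qquad \sigma>0.$$
The senders simultaneously choose reports $r_i\in\mathbb R$. One of two alternatives, $\oplus$ or $\ominus$, is then selected.

**Payoffs.** Alternative $\ominus$ gives everyone zero. Alternative $\oplus$ gives the decision maker $u_{dm}(\theta)$, which has the sign of $\theta$ and a finite expectation. It gives sender $i$ the amount $u_i(\theta)$. The function $u_i$ is $C^1$ and nondecreasing, and $fu_i$ is bounded and integrable.

Every sender is biased: $u_i(0)\neq0$. I call $|u_i(0)|$ his *stake*. The sets $N_+$ and $N_-$ contain the senders with $u_i(0)>0$ and $u_i(0)<0$, and their sizes are $n_+$ and $n_-$. Senders are *partisan* if each $u_i$ is identically $1$ or identically $-1$.

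**Misreporting costs.** Sender $i$ pays $c_i(|r_i-s_i|)$. The function $c_i$ is $C^1$ on $[0,\infty)$ and is either strictly increasing or identically zero. It satisfies $c_i(0)=0$ and $c_i'\le L(1+c_i)$ for some constant $L$. This includes every power cost with exponent at least one. Talk is *cheap* if all the $c_i$ are zero.

**Noise.** The vector $\varepsilon$ is independent of $\theta$. It has a weakly differentiable density $\psi$ such that
$$\int_{\mathbb R^n}(1+|e_i|)\,|\partial_i\psi(e)|\,de<\infty\quad\text{for every }i.$$
Errors may be correlated, asymmetric and heavy-tailed. Noise is *regular* if the errors are independent with a common positive log-concave density. It is *normal* if that density is standard normal. I write $\mathbf 1=(1,\dots,1)$, and $\iota_i$ for the $i$th unit vector.

### 3.1 Solution Concepts

In a *protocol*, each sender attaches a costless message, from any standard Borel space, to his report. A measurable rule maps reports and messages to a probability of $\oplus$. A message can be a complete plan for later conversation, so any subsequent rounds of cheap talk are included. An *equilibrium* is a Bayes–Nash equilibrium among the senders, possibly in mixed strategies.

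The decision maker is not required to best respond. Negative results therefore apply both with and without commitment. For the positive results on binary decisions, a mediator can replace commitment: the decision maker obeys his recommendation whenever the rule is at least as good for her as both constant decisions.

Given an equilibrium, let $q(s)$ be the probability of $\oplus$ at the signal profile $s$. The *decision function* is $Q(\theta)=\mathbb E\,q(\theta\mathbf 1+\sigma\varepsilon)$. Let $K_i(s_i)$ be sender $i$'s expected misreporting cost given his signal. In a *sequence* of equilibria, $\sigma\to0$ and the protocol may vary with $\sigma$.

**Definition 1.** A sequence is *receiver-efficient* if the decision maker's payoff converges to $\mathbb E[u_{dm}(\theta)^+]$. A function is *attainable* if it is the weak\* limit in $L^\infty$ of the decision functions of some sequence.

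The benchmark is $\sigma=0$ with $n\ge3$. Applying any decision function to the median report then implements it, with no lying.

## 4 Receiver-efficient Outcomes and Their Cost

Consider a protocol that never compares reports. Choose $\rho_i\ge0$ such that the numbers $\beta_i=c_i(\rho_i)/|u_i(0)|$ sum to at most one. After the reports are made, select sender $i$ with probability $\beta_i$.

- A selected sender in $N_+$ obtains $\oplus$ if he asks for it and has reported at least $\rho_i$. Otherwise the decision is $\ominus$.
- A selected sender in $N_-$ obtains $\ominus$ if he asks for it and has reported at most $-\rho_i$. Otherwise the decision is $\oplus$.
- If nobody is selected, the decision is $\ominus$.

I call this *random delegation*. It is a lottery over single-sender threshold rules of the kind described by Vaccari (2023).

**Theorem 1.** *Fix any number of senders and any noise distribution.*

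*i) Along every receiver-efficient sequence, for all small $\delta>0$,*
$$\sum_{i\in N_+}\frac1\delta\int_0^\delta\frac{K_i(s)}{|u_i(0)|}\,ds+\sum_{i\in N_-}\frac1\delta\int_{-\delta}^0\frac{K_i(s)}{|u_i(0)|}\,ds=1+O(\delta)+o(1),\tag{1}$$
*where $o(1)$ vanishes as $\sigma\to0$ for fixed $\delta$.*

*ii) A receiver-efficient sequence exists if and only if $\sum_i\sup c_i/|u_i(0)|\ge1$. When one exists, random delegation provides one.*

In particular, cheap talk is never receiver-efficient in the limit. With power costs, comparison does not reduce total expenditure either.

**Corollary 1.** *Suppose that senders are partisan and $c_i(t)=k_it^\nu$, with $k_i>0$ and $\nu>1$. Let $k_\pm=\sum_{i\in N_\pm}k_i$. The smallest limiting total expected cost of a receiver-efficient sequence is*
$$\min\left\{k_+\int_0^{\rho_+}(\rho_+-\theta)^\nu f\,d\theta+k_-\int_{-\rho_-}^0(\rho_-+\theta)^\nu f\,d\theta\right\},$$
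*where the minimum is over $\rho_\pm\ge0$ with $k_+\rho_+^\nu+k_-\rho_-^\nu=1$. Random delegation attains it.*

Now turn to the *direct game*. Senders deliver only their reports, and the decision maker best responds to them. Following Vaccari, call strategies *monotonic* if nobody lies against his own interest. That is, $r_i\ge s_i$ whenever $\mathbb E[u_i\mid s_i]>0$, and $r_i\le s_i$ whenever $\mathbb E[u_i\mid s_i]<0$. With strictly increasing costs, this holds in any equilibrium in which higher reports never make $\oplus$ less likely.

**Theorem 2.** *Suppose that noise is normal, costs are strictly increasing, and $n_+,n_-\ge1$. There is $\Delta>0$ such that, for all small $\sigma$, every equilibrium of the direct game in monotonic strategies gives the decision maker at most $\mathbb E[u_{dm}^+]-\Delta$.*

In an efficient outcome the losing side has no reason to lie, so its reports give the state away. A sender on the winning side can then free-ride on them instead of paying his share of (1). Vaccari uses a free-riding argument for two senders, together with restrictions on off-path beliefs. Theorem 2 covers any number of senders and uses Bayes' rule only on the equilibrium path.

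## 5 Attainable Outcomes

This section isolates the value of comparison by assuming cheap talk and partisan senders.

Near a given state, a protocol can condition the decision on the differences between the reported signals, measured in units of $\sigma$. Call a function $\gamma$ on $\mathbb R^n$ *invariant* if $\gamma(e+t\mathbf 1)=\gamma(e)$ for all $e$ and $t$.

**Definition 2.** A *local rule* is a measurable invariant function $\gamma:\mathbb R^n\to[0,1]$ such that
$$u_i\,\mathbb E[\gamma(\varepsilon+t\iota_i)-\gamma(\varepsilon)]\le0\quad\text{for all }i\text{ and }t.$$
Its *mean* is $\mathbb E\gamma(\varepsilon)$, and its *agreement premium* is $\int\gamma\sum_i\partial_i(e_i\psi)\,de$. Let $\mathcal F\subset\mathbb R^2$ be the set of pairs (mean, premium) generated by local rules.

For regular noise and smooth $\gamma$, the premium equals $-\frac{d}{d\lambda}\mathbb E\gamma(\lambda\varepsilon)$ at $\lambda=1$. It measures how much closer agreement raises the probability of $\oplus$.

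The local rules form a convex, weak\* compact set. Hence $\mathcal F$ is convex and compact, and it contains $[0,1]\times\{0\}$. It depends only on the noise and on which senders favor which alternative.

**Theorem 3.** *Suppose that talk is cheap, there are $n\ge3$ partisan senders, and noise is regular. A measurable function $Q:\mathbb R\to[0,1]$ is attainable if and only if*
$$\int_{\mathbb R}f'Q\,d\theta=0\tag{2}$$
*and*
$$\left(Q(\theta),\ \frac1{f(\theta)}\int_{-\infty}^\theta f'Q\,dx-Q(\theta)\right)\in\mathcal F\quad\text{for almost every }\theta.\tag{3}$$
*In that case there are exact equilibria, for all small $\sigma$, whose decision functions converge to $Q$ in $L^1(f)$.*

Write $S(\theta)$ for the second coordinate in (3). For smooth $Q$ it satisfies
$$fQ'+(fS)'=0.$$
The decision can thus rise with the state only while the prior-weighted premium $fS$ falls. Condition (3) limits the premium available at each state. Condition (2) says that $fS$ starts and ends at zero.

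Condition (2) does not even require the noise to be small.

**Corollary 2.** *With cheap talk and partisan senders, (2) holds in every equilibrium, for every $n$, $\sigma$ and noise distribution. The decision maker's payoff is therefore at most*
$$v^*=\inf_{\lambda\in\mathbb R}\mathbb E\left[\left(u_{dm}(\theta)+\lambda\frac{f'(\theta)}{f(\theta)}\right)^+\right].$$
*With normal noise, her best payoff over attainable decision functions converges to $v^*$ as $n_+,n_-\to\infty$.*

## 6 An Example and Extensions

### 6.1 Example: Normal Noise

Let $\chi_m^2$ be a chi-square variable with $m$ degrees of freedom. Define
$$I_m(Q)=\mathbb E\big[(m-\chi^2_m)\,1\{\chi_m^2\le a\}\big],\qquad\text{where }\Pr(\chi_m^2\le a)=Q,$$
and put $I_m=0$ for $m\le0$.

**Proposition 1.** *Suppose that noise is normal, and let $Q\in[0,1]$.*

*i) If $n_-=0$, then $(Q,S)\in\mathcal F$ if and only if $0\le S\le I_{n-1}(Q)$.*

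*ii) In general, $-I_{n_--1}(1-Q)\le S\le I_{n_+-1}(Q)$ is sufficient for $(Q,S)\in\mathcal F$, and $-I_{n_-}(1-Q)\le S\le I_{n_+}(Q)$ is necessary.*

For three senders who all favor $\oplus$, the constraint is $0\le S\le-2(1-Q)\ln(1-Q)$. The proposition also identifies the role of competition. Senders on one side allow positive premia, and senders on the other side allow negative ones.

Suppose that the prior is normal with mean $m$, and $u_{dm}(\theta)=\theta$. Taking $\lambda$ equal to the prior variance gives $v^*=m^+$. This is what the decision maker obtains without advice.

Suppose instead that the prior is standard normal and $u_{dm}=\operatorname{sign}\theta$. Let $z=\sqrt{2\ln2}$. The indicator of $(-\infty,-z)\cup(0,z)$ satisfies (2) and attains the bound of Corollary 2 with $\lambda=1/z$. Every protocol therefore errs with probability at least
$$\Pr(|\theta|>z)\approx0.239.$$
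Large two-sided panels with precise signals approach this figure. With $\sigma=0$, three senders suffice to make it zero.

### 6.2 Discussion and Extensions

**More than two alternatives.** Let the set of alternatives $A$ be finite. Sender $i$ values a lottery $q$ at $u_i(\theta)\cdot q$, where $u_i:\mathbb R\to\mathbb R^A$ is smooth. Normalize $u_i(\theta)$ to lie in the space $H$ of vectors whose coordinates sum to zero. Assume that there is $\xi_i\in H$ with $u_i(\theta)\cdot\xi_i\ge1$ for all $\theta$. In words, each sender ranks some pair of lotteries in the same way, by a uniform margin, in every state.

The decision maker's optimal alternative is unique and constant on each of finitely many intervals. The intervals are separated by *switching states*. Receiver-efficiency again means that her payoff converges to its complete-information level. Call a state *diverse* if the vectors $u_i(\theta)$ of some two senders are linearly independent.

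**Theorem 4.** *Suppose that talk is cheap, $n\ge3$, and noise is regular.*

*i) A receiver-efficient sequence exists if and only if every switching state either is a limit of diverse states, or leaves some sender indifferent between the two alternatives that it separates.*

*ii) Every decision function is attainable if and only if the diverse states are dense.*

The construction uses Battaglini's (2002) idea of giving each sender influence only in directions to which he is indifferent. The necessity part shows that adding senders with collinear preferences cannot substitute for it.

**Scope.** Costly reports are simultaneous, as in Vaccari's model. Protocols in which a sender chooses his costly report after hearing the others are not covered. The noise has a density, which excludes senders who observe the state exactly with positive probability. The positive results use commitment or a mediator. Theorem 2 bounds the monotonic equilibria of the direct game but does not assert that they exist.

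## 7 Concluding Remarks

With two alternatives, the argument that three senders reveal the truth for free depends on their knowing exactly the same thing. Under arbitrarily small smooth noise, correct decisions require the same expenditure at the threshold as when reports are never compared. Without misreporting costs, comparison has a limited value, which Theorem 3 determines for partisan senders. For a judge who must rule one way or the other, more witnesses are not a substitute for making false testimony costly.

## A Appendix

Products such as $u_i\cdot q$ are inner products in the setting of Section 6.2 and ordinary products in the binary model. Dependence on $\sigma$ is usually suppressed.

### A.1 The Balance Condition

The density of $s_i$ is $p_i(s)=\mathbb Ef(s-\sigma\varepsilon_i)$. As $\sigma\to0$, $p_i\to f$ and $p_i'\to f'$ uniformly.

Fix an equilibrium. Let $\kappa_i(x,s)$ be the expected cost to type $s$ of playing the strategy of type $x$, so that $K_i(x)=\kappa_i(x,x)$. Define
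$$M_i(x)=\mathbb E\big[c_i'(|r_i-x|)\mid s_i=x\big],\qquad S_i(\theta)=\int q(\theta\mathbf 1+\sigma e)\,\partial_i(e_i\psi)\,de.$$
The bound on $c_i'$ gives
$$M_i\le L(1+K_i),\qquad 1+\kappa_i(x,s)\le \exp(L|x-s|)\,(1+K_i(x)).\tag{4}$$
In the binary model, a truthful report guarantees at least $-\mathbb E[u_i^-\mid s_i]$. Hence, almost everywhere,
$$K_i(s_i)\le\mathbb E\big[u_i^+q+u_i^-(1-q)\mid s_i\big].\tag{5}$$
In particular, $K_i$ and $M_i$ are essentially bounded on compact sets, uniformly for small $\sigma$.

**Lemma A.1.** *Suppose that $u_i=\lambda_iu$ on an open interval for all $i$, where $u$ and the scalars $\lambda_i$ are $C^1$ and no $\lambda_i$ vanishes. Let $\varphi\ge0$ be continuous and piecewise $C^1$, with compact support in the interval, and put $\varphi_i=\varphi/\lambda_i$. Along any sequence of equilibria,*
$$\left|\int(f\varphi u)'\cdot Q+\sum_i\int f\varphi_i'\,u_i\cdot S_i-\sum_i\int(f\varphi_i)'K_i\right|\le\sum_i\int f|\varphi_i|M_i+o(1).\tag{6}$$

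*Proof.* Let each type $s$ of sender $i$ imitate type $s-t$. Integrate the resulting payoffs against $\varphi_i(s)p_i(s)$. Indexing by the imitated signal, the integral is
$$\iint fu_i\cdot q(\theta\mathbf 1+\sigma e)\,\varphi_i(\theta+\sigma e_i+t)\,\psi\!\left(e+\tfrac t\sigma\iota_i\right)de\,d\theta-\int(\varphi_ip_i)(x+t)\,\kappa_i(x,x+t)\,dx.$$
Since $\varphi_i$ has constant sign, this expression has an extremum at $t=0$.

Translation of a $W^{1,1}$ function is differentiable in $L^1$. The first term therefore has derivative
$$D_i=\frac1\sigma\iint fu_i\cdot q(\theta\mathbf 1+\sigma e)\,\partial_{e_i}\big[\varphi_i(\theta+\sigma e_i)\psi(e)\big]\,de\,d\theta$$
at $t=0$. By (4) and dominated convergence, the cost integral changes by $t\int(\varphi_ip_i)'K_i$, up to an error of at most $|t|\int|\varphi_i|p_iM_i+o(|t|)$. Using both signs of $t$ gives
$$\left|D_i-\int(\varphi_ip_i)'K_i\right|\le\int|\varphi_i|p_iM_i.\tag{7}$$

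In $D_i$, split $\varphi_i(\theta+\sigma e_i)$ into $\varphi_i(\theta)$ and a remainder. From $Q(\theta)=\sigma^{-n}\int q(s)\psi((s-\theta\mathbf 1)/\sigma)\,ds$ we obtain
$$Q'(\theta)=-\frac1\sigma\int q(\theta\mathbf 1+\sigma e)\sum_i\partial_i\psi\,de.$$
Since $\varphi_iu_i=\varphi u$, the terms containing $\varphi_i(\theta)$ sum over $i$ to $-\int f\varphi u\cdot Q'=\int(f\varphi u)'\cdot Q$.

In the remainder, $fu_i\cdot q$ multiplies
$$\varphi_i'(\theta+\sigma e_i)\psi+\frac{\varphi_i(\theta+\sigma e_i)-\varphi_i(\theta)}{\sigma}\,\partial_i\psi.$$
This converges almost everywhere to $\varphi_i'(\theta)\,\partial_i(e_i\psi)$, and is dominated by $\|\varphi_i'\|_\infty(\psi+|e_i\partial_i\psi|)$. As $q$ is bounded, the remainder is $\int f\varphi_i'u_i\cdot S_i+o(1)$. Summing (7) over $i$ and replacing $p_i$ by $f$ gives (6). ∎

The kernel $\partial_i(e_i\psi)$ is integrable, has integral zero, and vanishes almost everywhere on $\{\psi=0\}$. Consequently, for any fixed function $Q^*$,
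$$q(s)-Q^*(\theta)\to0\text{ in probability}\quad\Longrightarrow\quad S_i\to0\text{ in }L^1_{\rm loc}.\tag{8}$$

### A.2 Receiver-efficient Outcomes

**Proof of Theorem 1.** *Part i).* Receiver-efficiency implies $q(s)-1\{\theta>0\}\to0$ in probability, so (8) applies. Take $\delta$ so small that no $u_i$ vanishes on $[-2\delta,2\delta]$. By (5),
$$K_i\to0\text{ in }L^1(-\delta,0)\text{ for }i\in N_+,\qquad K_i\to0\text{ in }L^1(0,\delta)\text{ for }i\in N_-.\tag{9}$$

Apply Lemma A.1 with $u=1$, $\lambda_i=u_i$ and $\varphi(\theta)=(1-|\theta|/\delta)^+$. The first term of (6) tends to $-f(0)$, and the second tends to zero. The right side is $O(\delta)+o(1)$. Finally,
$$\sum_i\int(f\varphi/u_i)'K_i=f(0)\sum_i\int\frac{\varphi'K_i}{u_i(0)}+O(\delta).$$
By (9), this equals $-f(0)$ times the left side of (1), up to $O(\delta)+o(1)$. This proves (1).

*Part ii).* Necessity follows from (1) and $K_i\le\sup c_i$.

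For sufficiency, use random delegation. A sender $i\in N_+$ with $\beta_i>0$ best responds by claiming $\oplus$ exactly when
$$\beta_i\,\mathbb E[u_i\mid s_i]\ge c_i\big((\rho_i-s_i)^+\big).$$
The conditional expectation converges to $u_i(s_i)$ locally uniformly. The function $\beta_iu_i(\theta)-c_i((\rho_i-\theta)^+)$ has the sign of $\theta$. So his choice is correct with probability tending to one. The case $i\in N_-$ is symmetric.

The condition in part ii) allows $\sum_i\beta_i$ to be arbitrarily close to one. A diagonal sequence is then receiver-efficient. ∎

**Proof of Corollary 1.** Take a receiver-efficient sequence whose total expected cost converges. Pass to a subsequence along which $\sum_iK_i$ and $\sum_iM_i$ have weak\* limits $\bar K$ and $\bar M$. Hölder's inequality gives
$$\sum_{i\in N_\pm}M_i\le\nu k_\pm^{1/\nu}\Big(\sum_{i\in N_\pm}K_i\Big)^{1-1/\nu}.$$
On $(0,\infty)$, the senders in $N_-$ contribute nothing in the limit, by (5). The right side is concave in total cost, so $\bar M\le\nu k_+^{1/\nu}\bar K^{1-1/\nu}$ there.

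For $\varphi$ supported in $(0,\infty)$, (6) and (8) give $|\int(f\varphi)'\bar K|\le\int f\varphi\bar M$. Hence $|\bar K'|\le\bar M$. If $k_+>0$, it follows that $(\bar K/k_+)^{1/\nu}$ is $1$-Lipschitz on $(0,\infty)$. Writing $\bar K(0+)=k_+\rho_+^\nu$, we obtain
$$\bar K(\theta)\ge k_+(\rho_+-\theta)^\nu\quad\text{on }(0,\rho_+).$$
If $k_+=0$, then $\bar K=0$ on $(0,\infty)$. The negative half-line is symmetric, and (1) gives $\bar K(0+)+\bar K(0-)=1$. This proves the lower bound. Random delegation with $\rho_i=\rho_\pm$ for $i\in N_\pm$ attains it. ∎

**Proof of Theorem 2.** If the claim fails, there is a receiver-efficient sequence of such equilibria. Take $\delta$ as in (9), and fix $i\in N_+$ and $j\in N_-$.

The function $\mathbb E[u_j\mid s_j]$ is nondecreasing, and for small $\sigma$ it is negative at $s_j=\delta$. By monotonicity of strategies, for any $a\in(0,\delta)$, the event $r_j\ge a$ implies $s_j\ge a$.

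Every point of $(0,\delta)$ has a compact neighborhood $I\subset(0,\delta)$ for which there are $a,b$ with
$$b\sqrt{1-1/n}<a<\theta<b<2\theta\quad\text{for all }\theta\in I.$$
Let $D(s)$ be the probability, given the signals $s$, that $r_j\ge a$ and $\ominus$ is selected. The decision maker could select $\oplus$ whenever $r_j\ge a$. Therefore $\mathbb E[u_{dm}D]\le0$, and
$$\mathbb E[u_{dm}^+D]\le\mathbb E\big[u_{dm}^-1\{s_j\ge a\}\big]\le\mathbb E[u_{dm}^-]\exp(-a^2/2\sigma^2).\tag{10}$$

Let $\Phi$ be the standard normal distribution function. For $y\in\mathbb R^n$, put $\Lambda(y)=\sigma\Phi^{-1}(\mathbb ED(y+\sigma\varepsilon))$. The Neyman–Pearson lemma for two normal distributions shows that $\Lambda(y)\le\Lambda(y')+|y-y'|$.

By (10), any fixed interval of positive states contains a point $\theta'$, depending on $\sigma$, with $\Lambda(\theta'\mathbf 1)\le-a+o(1)$. Hence $\limsup\Lambda(\theta'\mathbf 1)\le-a$ for every fixed $\theta'>0$.

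For $\theta\in I$, the point $\theta\mathbf 1-b\iota_i$ lies at distance $b\sqrt{1-1/n}<a$ from $(\theta-b/n)\mathbf 1$, and $\theta-b/n>0$. Thus $\limsup\Lambda(\theta\mathbf 1-b\iota_i)<0$. It follows that $D(s-b\iota_i)\to0$ in probability on the event $\theta\in I$.

On the same event, $r_j\ge a$ with probability tending to one, by (9) and because $c_j$ is strictly increasing. Since
$$1-q(s-b\iota_i)\le D(s-b\iota_i)+\Pr(r_j<a\mid s_j),$$
we conclude that $q(s-b\iota_i)\to1$ in probability there.

So types $s_i\in I$ can imitate $s_i-b\in(-\delta,0)$ with a vanishing effect on the decision. By (4) and (9), the imitation costs at most $\exp(2L\delta)-1$, up to a term that vanishes in $L^1(I)$. Every weak\* limit point of $K_i$ is therefore at most $\exp(2L\delta)-1$ almost everywhere on $I$, and hence on $(0,\delta)$.

The same bound holds on $(-\delta,0)$ for senders in $N_-$. The left side of (1) is thus $O(\delta)+o(1)$, which is a contradiction for small $\delta$. ∎

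### A.3 Constructing Equilibria

In this subsection talk is cheap, $n\ge3$, and noise is regular with marginal density $g$. The setting is that of Section 6.2. For binary decisions with partisan senders, read $H=\mathbb R$ and $\xi_i=u_i$.

I use three standard properties of a positive log-concave density. It is bounded and has moments of all orders. Its derivative is integrable. And signals have the monotone likelihood ratio property.

Call $Q$ *strongly attainable* if there are equilibria, for all small $\sigma$, whose decision functions converge to $Q$ in $L^1(f)$. The set of such functions is closed in $L^1(f)$.

Call a smooth invariant function $\gamma$ *strict* if, for some $c>0$,
$$u_i(\theta)\cdot\mathbb E[\gamma(\varepsilon+t\iota_i)-\gamma(\varepsilon)]\le-c\min\{t^2,1\}\quad\text{for all }i,t,\theta.$$
To construct one, define
$$w_{ij}=\frac{\xi_i+\xi_j}{n-2}-\frac{\sum_k\xi_k}{(n-1)(n-2)},\qquad\gamma_0(e)=\sum_{i<j}w_{ij}\exp\big(-(e_i-e_j)^2\big).$$
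Then $\sum_{j\ne i}w_{ij}=\xi_i$. A shift of $t$ by sender $i$ therefore changes $\mathbb E\gamma_0$ by $\xi_i(N(t)-N(0))$, where $N(t)=\mathbb E\exp(-(\varepsilon_1-\varepsilon_2+t)^2)$. The Fourier transform of $N$ is nonnegative, positive near zero, and rapidly decreasing. Hence $N''(0)<0$, $N(t)<N(0)$ for $t\neq0$, and $N$ vanishes at infinity. So $\gamma_0$ is strict.

For $j<n$, let $\omega_j(e)=\arctan(e_j-e_n)/\mathbb E[\arctan'(\varepsilon_1-\varepsilon_2)]$. Whenever $\sum_iv_i=0$,
$$\mathbb E\,\partial_i\Big(\sum_{j<n}v_j\omega_j\Big)(\varepsilon)=v_i\quad\text{for every }i.\tag{11}$$

**Lemma A.2.** *Let $\Gamma(\theta,e)=\ell(\theta)+\sum_k\alpha_k(\theta)\gamma_k(e)$ be a finite sum with values in a compact set of totally mixed lotteries. Assume that the $\gamma_k$ are strict, $\ell$ is smooth, and the $\alpha_k\ge0$ are smooth with compact support. Put*
$$\alpha=\sum_k\alpha_k,\qquad Q(\theta)=\mathbb E\Gamma(\theta,\varepsilon),\qquad S_i(\theta)=\int\Gamma(\theta,e)\,\partial_i(e_i\psi)\,de.$$
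*Suppose that there are smooth functions $y_i:\mathbb R\to H$, vanishing wherever $\alpha$ does, such that*
$$\sum_iy_i=Q',\qquad fu_i\cdot y_i+(fu_i\cdot S_i)'=0\quad\text{for all }i.\tag{12}$$
*Then $Q$ is strongly attainable.*

*Proof.* I construct a rule under which truthful reporting is an exact equilibrium. Choose $T$ so that $\alpha$ is supported in $(-T,T)$, and let $J=[-T-4,T+4]$. Wherever $\alpha=0$, all the $\alpha_k'$ and $Q'$ vanish, and so does $\ell'$.

*Step 1: an approximate equilibrium.* Let $\mu(e)$ be the second-lowest coordinate of $e$, convolved with a smooth probability density supported in $[-1,1]^n$. Then $\mu(e+t\mathbf 1)=\mu(e)+t$, and all derivatives of $\mu$ of positive order are bounded. Since $n\ge3$, for each $i$,
$$\min_{j\ne i}e_j-1\le\mu(e)\le\max_{j\ne i}e_j+1.\tag{13}$$

Put $v_i=y_i-\mathbb E\,\partial_i(\mu\,\partial_\theta\Gamma)$. These functions take values in $H$ and vanish wherever $\alpha$ does. They sum to zero, because $\sum_i\partial_i\mu=1$ and $\Gamma$ is invariant in $e$. Define
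$$B(\theta,e)=\sum_{j<n}v_j(\theta)\omega_j(e),\qquad F=\Gamma+\sigma B,\qquad q^0(s)=F\big(\sigma\mu(s/\sigma),\,s/\sigma\big).$$

Suppose that sender $i$ has signal $s\in J$ and reports $s+\sigma t$, while the others are truthful. His payoff, multiplied by $p_i(s)$, is
$$W(t,s)=\mathbb E\big[(fu_i)(s-\sigma\varepsilon_i)\cdot F(s+\sigma Y_t,\ \varepsilon+t\iota_i)\big],\qquad Y_t=\mu(\varepsilon+t\iota_i)-\varepsilon_i.$$
By (13), $|Y_t|\le1+2\max_j|\varepsilon_j|$ for all $t$. Taylor's formula in $\sigma$ gives $W=W_0+\sigma W_1+\sigma^2W_2$, where $W_2$ and its first two derivatives in $(t,s)$ are bounded uniformly in $\sigma\le1$, and
$$W_0=fu_i\cdot\mathbb E\Gamma,\qquad W_1=fu_i\cdot\mathbb E[Y_t\,\partial_\theta\Gamma+B]-(fu_i)'\cdot\mathbb E[\varepsilon_i\Gamma].$$
Here $\Gamma$ and $B$ are evaluated at $(s,\varepsilon+t\iota_i)$.

Strictness gives $\partial_tW_0(0,s)=0$ and, for some $c>0$,
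$$W_0(t,s)-W_0(0,s)\le-c\,\alpha(s)\min\{t^2,1\}.$$
Integration by parts gives $S_i=-\mathbb E[\varepsilon_i\partial_i\Gamma]$. Together with (11) and (12), this yields
$$\partial_tW_1(0,s)=fu_i\cdot(y_i+S_i')+(fu_i)'\cdot S_i=0.$$
Every term of $W_1$ that depends on $t$ carries one of the factors $\ell'$, $\alpha_k$, $\alpha_k'$, $v_j$. Consequently
$$|W_1(t,s)-W_1(0,s)|\le m(s)\min\{t^2,1\}$$
for a continuous function $m$ that vanishes wherever $\alpha$ does. On each set $\{s\in J:m(s)\ge m_0\}$ with $m_0>0$, the function $\alpha$ is bounded away from zero. Thus $\sup_J(\sigma m-c\alpha)^+=o(\sigma)$.

Set $R_i(s)=\sigma^{-1}\partial_tW(0,s)$. We have shown that, uniformly for $s\in J$,
$$R_i,\,R_i'=O(\sigma),\qquad W(t,s)-W(0,s)\le\begin{cases}\sigma tR_i(s)+o(\sigma)\,t^2&\text{if }|t|\le1,\\ o(\sigma)&\text{for all }t.\end{cases}\tag{14}$$

*Step 2: censoring extreme reports.* Let $\zeta$ be smooth and nondecreasing. Require it to be the identity on $[-T-2,T+2]$ and constant on each side outside $[-T-3,T+3]$. Put $q^1(s)=q^0(\zeta(s_1),\dots,\zeta(s_n))$, and redefine $W$ and $R_i$ using $q^1$. I claim that (14) still holds.

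The event $\max_j|\varepsilon_j|>1/(8\sigma)$ has probability $O(\sigma^k)$ for every $k$. Each derivative of $q^0$ and $q^1$ is bounded by a power of $1/\sigma$. So this event does not affect (14). Off this event, the other signals are within $1/4$ of $s$, and there are two cases.

- If $|s|\ge T+1$, then by (13) both rules are constant in sender $i$'s report.
- If $|s|\le T+1$, the other signals are not censored. A report $x$ under $q^1$ then acts like $\zeta(x)$ under $q^0$, and $\zeta(x)=x$ when $|x-s|\le\sigma$.

This proves the claim. In addition, $R_i(s)=0$ for $|s|\ge T+3$.

*Step 3: removing the first-order error.* Define
$$b_i(s)=\mathbb E[(fu_i\cdot\xi_i)(s-\sigma\varepsilon_i)],\qquad h_i(x)=-\xi_i\int_0^x\frac{R_i}{b_i},\qquad q^2(s)=q^1(s)+\sum_ih_i(s_i).$$
On $J$, the function $b_i$ is bounded away from zero and has a bounded derivative, uniformly for small $\sigma$. So $h_i=O(\sigma)$. The term $h_i$ does not affect the other senders' incentives.

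For type $s$ of sender $i$, the term $h_i$ changes the gain from reporting $x$, multiplied by $p_i(s)$, by $-b_i(s)\int_s^xR_i/b_i$. For $s,x\in J$, this is $O(\sigma)|x-s|$, and it equals $-R_i(s)(x-s)+O(\sigma)(x-s)^2$. By (14), the gain from misreporting under $q^2$ is therefore at most
$$o(1)\,d(x-s),\qquad\text{where }d(y)=\min\{|y|,\,y^2/\sigma\},\tag{15}$$
uniformly for $s,x\in J$.

*Step 4: exact incentives.* For a threshold $\tau\in J$, let $X_j=1\{s_j>\tau\}$ and
$$\pi_i(\tau,s)=\frac{\mathbb E[(u_i\cdot\xi_i)X_j\mid s_i=s]}{\mathbb E[u_i\cdot\xi_i\mid s_i=s]},\qquad j\ne i.$$
This does not depend on $j$. By the monotone likelihood ratio property, it is nondecreasing in $s$. As $\sigma\to0$, the function $y\mapsto\pi_i(\tau,\tau+\sigma y)$ converges in $C^1[-1,1]$ to $\Pr(\varepsilon_j>\varepsilon_i-y)$, uniformly in $\tau\in J$. The limit has positive derivative $\mathbb Eg(\varepsilon_i-y)$. Hence, for some $c>0$, all small $\sigma$, and all $s\in\mathbb R$,
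$$\operatorname{sign}(s-\tau)\,[\pi_i(\tau,s)-\pi_i(\tau,\tau)]\ge c\min\{1,|s-\tau|/\sigma\}.\tag{16}$$

For a small constant $\eta>0$, define
$$Z_\tau=\sum_{i<j}w_{ij}X_iX_j-\sum_i\xi_i\,\pi_i(\tau,\tau)X_i,\qquad q=q^2+\eta\int_JZ_\tau\,d\tau.$$
For small $\eta$ and $\sigma$, the values of $q$ are lotteries. Since $\sum_{j\neq i}w_{ij}=\xi_i$, type $s$ gains
$$\mathbb E[u_i\cdot\xi_i\mid s_i=s]\,\big(\pi_i(\tau,s)-\pi_i(\tau,\tau)\big)$$
from $Z_\tau$ by reporting above $\tau$ rather than below it. By (16), no misreport ever gains from any $Z_\tau$.

A report outside $J$ is equivalent to the nearest endpoint of $J$. For $s,x\in J$, (16) shows that the added term makes the report $x$ lose at least $\eta c\,d(x-s)/2$. For small $\sigma$ this outweighs (15).

It remains to consider $s>T+4$; the other tail is symmetric. A report $x\ge T+3$ leaves $q^2$ unchanged, so it is not profitable. A report $x<T+3$ loses at least $\eta c/2$ through the added term. By (13), it changes $q^1$ only if some other signal is below $T+1$. The conditional probability of that event is at most its value at $s=T+4$, which tends to zero. Since $u_i$ is bounded and $h_i=O(\sigma)$, this report is not profitable either.

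Truthful reporting is thus an equilibrium for all small $\sigma$. In the limit, its decision function is within $O(\eta)$ of $Q$ in $L^1(f)$. Letting $\eta\to0$ completes the proof. ∎

**Lemma A.3.** *In the binary partisan model, the pairs (mean, premium) of strict local rules are dense in $\mathcal F$.*

*Proof.* Let $\gamma$ be a local rule and $G(y)=\mathbb E\gamma(\varepsilon+y)$. The functions $\partial_i\psi$, and $\partial_i\partial_j\psi$ for $i\neq j$, are integrable. The corresponding derivatives of $G$ are therefore bounded and uniformly continuous. Invariance gives $\partial_iG=-\sum_{j\ne i}\partial_jG$, so the same is true of $\partial_i^2G$. Definition 2 implies $\nabla G(0)=0$.

Mollify $\gamma$ at scale $r$ to obtain $\gamma^r$, with associated function $G^r$. As $r\to0$, the mean and premium converge, and $G^r\to G$ uniformly together with two derivatives. Let $\tilde\gamma_0$ be a positive affine transform of $\gamma_0$ with values in $[1/4,3/4]$. Consider
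$$(1-\eta)\Big(\gamma^r-\sum_{j<n}\partial_jG^r(0)\,\omega_j\Big)+\eta\tilde\gamma_0.$$
By (11), the expectation of the term in large parentheses has zero gradient at the origin. Its change under a shift $t\iota_i$ thus differs from that of $G$ by $o(1)\min\{t^2,1\}$. For fixed $\eta$ and small $r$, the displayed function is therefore strict and has values in $[0,1]$. Let $r\to0$ and then $\eta\to0$. ∎

### A.4 Attainable Outcomes

**Proof of Theorem 3.** *Necessity.* Along a subsequence, $\Gamma^\sigma(\theta,e)=q(\theta\mathbf 1+\sigma e)$ has a weak\* limit $\Gamma$ in $L^\infty(\mathbb R^{n+1})$. Since $\Gamma^\sigma(\theta,e+t\mathbf 1)=\Gamma^\sigma(\theta+\sigma t,e)$, the limit has a version that is invariant in $e$.

For each $t$ and each continuous $\varphi\ge0$ with compact support, equilibrium requires
$$u_i\iint f(\theta)\varphi(\theta+\sigma e_i)\big[\Gamma^\sigma(\theta,e+t\iota_i)-\Gamma^\sigma(\theta,e)\big]\psi(e)\,de\,d\theta\le0.$$
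Pass to the limit for rational $t$, and use continuity in $t$. It follows that $\Gamma(\theta,\cdot)$ is a local rule for almost every $\theta$. Its mean is $Q(\theta)$. Its premium $S(\theta)$ is the weak\* limit of $\sum_iS_i$.

Lemma A.1 gives $\int(f\varphi)'Q+\int f\varphi'S=0$. With $V=Q+S$, this says that $(fV)'=f'Q$, or equivalently
$$V'=-(f'/f)\,S.\tag{17}$$
Since $V$ is bounded, $f'$ is integrable, and $f$ vanishes at infinity, (2) and (3) follow.

*Sufficiency.* Let $Q$ satisfy (2) and (3). Let $S$ be the second coordinate in (3), and put $V=Q+S$. Then (17) holds, and
$$V(\theta)=\frac1{f(\theta)}\int_{-\infty}^\theta f'Q=-\frac1{f(\theta)}\int_\theta^\infty f'Q.$$
As $f$ is monotone in each tail, $V\in[0,1]$ outside a bounded interval. I approximate $Q$ in two steps.

First, cut off the tails. Take a smooth, compactly supported $\chi$ that equals one on a large interval around zero and is monotone on either side of it. Put
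$$Q_1=\chi Q-\int_0^\theta\chi'V,\qquad S_1=\chi S.$$
(In this proof, numerical subscripts index the approximations.) The term $-\int_0^\theta\chi'V$ lies in $[0,1-\chi]$, so $(Q_1,S_1)\in\mathcal F$ by convexity. The function $V_1=Q_1+S_1$ has derivative $\chi V'$, so (17) is preserved. As the interval grows, $Q_1\to Q$ in $L^1(f)$.

Second, mollify $(Q_1,S_1)$. The resulting continuous pair takes values in $\mathcal F$, and on each tail it is constant with zero premium. Approximate it uniformly with a fine, finite, smooth partition of unity. Use constant rules on the two tails, and strict rules from Lemma A.3 on the bounded pieces.

This gives a $[0,1]$-valued function $\Gamma_2=\ell+\sum_k\alpha_k\gamma_k$, with mean $Q_2$ and premium $S_2$. The function $V_2=Q_2+S_2$ is as close as we wish to $V_1$ uniformly. The function $S_2$ is as close as we wish to $S_1$ in $L^1$, with support in a fixed compact set. Given $\eta\in(0,1/4)$, we can therefore ensure that the smooth function
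$$E(\theta)=V_2(\theta)-V_2(0)+\int_0^\theta(f'/f)S_2$$
satisfies $|E|\le\eta$.

Now put $\Gamma=2\eta+(1-4\eta)(\Gamma_2-E)$. It takes values in $[\eta,1-\eta]$, and its mean and premium satisfy (17) exactly. In the notation of Lemma A.2, take $y_i=-(fS_i)'/f$ for each sender $i$. These functions vanish wherever $\alpha$ does, and (17) gives (12). The mean of $\Gamma$ is thus strongly attainable. Such means approximate $Q$ in $L^1(f)$, so $Q$ is strongly attainable too. ∎

### A.5 Example and Extensions

**Proof of Proposition 1.** For normal noise, $\partial_i(e_i\psi)=(1-e_i^2)\psi=-\partial_i^2\psi$. With $G(y)=\mathbb E\gamma(\varepsilon+y)$, the $i$th term of the premium is
$$\mathbb E[\gamma(\varepsilon)(1-\varepsilon_i^2)]=-\partial_i^2G(0).$$
By Definition 2, it is nonnegative for $i\in N_+$ and nonpositive for $i\in N_-$. Hence
$$S\le\mathbb E\Big[\gamma(\varepsilon)\Big(n_+-\sum_{i\in N_+}\varepsilon_i^2\Big)\Big]\le I_{n_+}(Q).$$
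The last inequality holds because, for a given mean, the expectation is largest when $\gamma$ is the indicator of the lowest values of the sum. Applying the argument to $1-\gamma$ gives $S\ge-I_{n_-}(1-Q)$.

If $n_-=0$, invariance makes $\gamma(\varepsilon)$ independent of the average error $\bar\varepsilon$. Then
$$0\le S=\mathbb E\Big[\gamma(\varepsilon)\Big(n-1-\sum_i(\varepsilon_i-\bar\varepsilon)^2\Big)\Big]\le I_{n-1}(Q).$$

For sufficiency, let $n_+\ge2$. Take the indicator of $\sum_{i\in N_+}(e_i-\bar e_+)^2\le a$, where $\bar e_+$ is the average over $N_+$. This rule ignores $N_-$. A shift by a sender in $N_+$ makes the sum a noncentral chi-square variable, which is stochastically larger. So it is a local rule, and its premium is $I_{n_+-1}(Q)$. The complement of the analogous rule for $N_-$ has premium $-I_{n_--1}(1-Q)$. Constant rules have premium zero, and convexity gives all intermediate values. ∎

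**Proof of Corollary 2.** With cheap talk and partisan senders, the derivation of (7) is valid for $\varphi\equiv1$ and gives $D_i=0$. There is no remainder term. Summing over $i$ gives $\int fQ'=0$, which is (2). The bound follows by adding $\lambda\int f'Q$ to the payoff and maximizing pointwise.

By the minimax theorem on the weak\* compact set of decision functions, $v^*$ is the maximal payoff subject to (2) alone. Mix a maximizer with a small weight on the constant $1/2$. The resulting $Q$ satisfies (2) and is bounded away from $0$ and $1$. Its premium in (3) is bounded, because $V$ is continuous and lies in $[0,1]$ in the tails.

By the central limit theorem, $I_m\to\infty$ uniformly on compact subsets of $(0,1)$. Proposition 1 and Theorem 3 then show that $Q$ is attainable once $n_+$ and $n_-$ are large. ∎

**Proof of Theorem 4.** *Necessity.* Suppose that no state near $\theta_0$ is diverse. Since no $u_i$ vanishes, Lemma A.1 applies near $\theta_0$ with $u=u_1$. Suppose also that, near $\theta_0$, the limit decision is the pure alternative $a$ on the left and $a'$ on the right. Weak\* convergence to a pure alternative implies convergence in probability, so (8) applies locally. Then (6) becomes
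$$f(\theta_0)\,\varphi(\theta_0)\,u_1(\theta_0)\cdot(a-a')=0.$$
Sender 1 must be indifferent at $\theta_0$. This proves necessity in part i). It also proves necessity in part ii), since we can choose $a$ and $a'$ between which he is not indifferent.

*Sufficiency.* I first prove the following claim. Let $Q_0$ be smooth, with values in a compact set of totally mixed lotteries. Suppose that $Q_0'=\sum_iy_i^0$, where the $y_i^0:\mathbb R\to H$ are smooth, have compact support, and satisfy $u_i\cdot y_i^0=0$. Then $Q_0$ is strongly attainable.

Take a smooth, compactly supported $\alpha\ge0$ that is positive on the supports of the $y_i^0$. For $\eta>0$, set
$$S_i=\eta\alpha\int\gamma_0\,\partial_i(e_i\psi)\,de,\qquad y_i=y_i^0-\xi_i\frac{(fu_i\cdot S_i)'}{fu_i\cdot\xi_i},$$
$$Q(\theta)=Q_0(-\infty)+\int_{-\infty}^\theta\sum_iy_i,\qquad\Gamma=Q+\eta\alpha\,(\gamma_0-\mathbb E\gamma_0).$$
For small $\eta$, Lemma A.2 applies, and $Q=Q_0+O(\eta)$. This proves the claim.

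Now take a step function with finitely many jumps, mixed slightly with the uniform lottery. If a jump occurs at a limit of diverse states, move it to a nearby diverse state. Smooth it over a short interval on which two vectors $u_i,u_j$ remain independent. Their orthogonal complements span $H$, so the derivative splits smoothly as $y_i^0+y_j^0$ with $u_i\cdot y_i^0=u_j\cdot y_j^0=0$. Step functions are dense in $L^1(f)$, so the claim proves part ii).

For part i), it remains to treat a jump at which some sender $i$ is indifferent. Smooth it monotonically over an interval of length $\delta$, and let $y$ be the resulting derivative. Replace $y$ by
$$y_i^0=y-\xi_i\,\frac{u_i\cdot y}{u_i\cdot\xi_i}.$$
Then $u_i\cdot y_i^0=0$. By indifference, the correction has $L^1$ norm $O(\delta)$. The complete-information decision is therefore an $L^1(f)$ limit of strongly attainable functions, and a receiver-efficient sequence exists. ∎
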